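# A fundamental matrix for the Girand–Komyo connections, dihedral monodromy and algebraic Garnier solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Komyo, extending work of A. Girand, has found an $n$-parameter family of flat connections on $\mathbb P^n$ with dihedral monodromy, and has obtained algebraic Garnier solutions from it. We give a simpler proof of his theorems. We write a fundamental matrix in closed form and read the results from it. The Zariski–van Kampen method and the explicit residue matrices at the finite poles are not needed, and the monodromy is found for all values of the parameters.

## 1. Introduction

A traceless $2\times2$ matrix $A$ of rational $1$-forms on $\mathbb P^n$ defines an *$\mathfrak{sl}_2$-connection* $d+A$ on the trivial bundle. It is *flat* if $dA+A\wedge A=0$, or equivalently if $A=\Psi^{-1}d\Psi$ locally away from the poles. The columns of $\Psi^{-1}$ are then horizontal, and the connection is *regular* if they have moderate growth at the poles. Continuation along a loop $\gamma$ changes $\Psi$ into $\rho(\gamma)\Psi$. With loops composed from left to right, $\rho$ is the *monodromy representation*.

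We reprove the four main theorems of Komyo [Ko] on a family of such connections $\nabla_{\boldsymbol\lambda}=d+A_{\boldsymbol\lambda}$, where $n\ge2$ and $\boldsymbol\lambda=(\lambda_0,\dots,\lambda_{n-1})\in\mathbb C^n$. We use the notation
$$
\Delta(c)=\begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
The index $i$ always runs through $1,\dots,n-2$.

### 1.1. The connection matrix

Take coordinates $[x:y:z_1:\dots:z_{n-2}:t]$ and put $f=x^2+y^2+t^2-2(xy+yt+tx)$. In the chart $t=1$, put $v=x-1$ and $\eta=\alpha_0+\sum_i\alpha_0^i$, where
$$
\begin{aligned}
\alpha_0&=-\frac{(2\lambda_0+\lambda_1)dx-(2\lambda_1+\lambda_0)dy}{2}-\frac{\lambda_1(y-1)}2\frac{dx}x+\frac{\lambda_0(x-1)}2\frac{dy}y,\\
\alpha_0^i&=\lambda_{i+1}\Big(dz_i-\frac{z_i}2\,\frac{d(f-z_i^2)}{f-z_i^2}\Big).
\end{aligned}
$$
After the terms containing $\boldsymbol\lambda$ are collected, the matrix of [Ko, §1.1] reads $A_{\boldsymbol\lambda}=A^0+(\eta/f)A^1$, with
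$$
A^0=\begin{pmatrix}\frac{dy}{2y}-\frac{df}{4f}&\frac1y\big(dx-\frac{v\,df}{2f}\big)\\[2pt]0&-\frac{dy}{2y}+\frac{df}{4f}\end{pmatrix},
\qquad
A^1=\begin{pmatrix}-v&(f-v^2)/y\\ y&v\end{pmatrix}.
$$

### 1.2. Main results

Put $\mathcal Q_0=(f=0)$ and $\mathcal Q_i=(f=z_i^2)$. The poles of $\nabla_{\boldsymbol\lambda}$ lie in the reduced divisor
$$
D_n=(xyt=0)+\mathcal Q_0+\dots+\mathcal Q_{n-2},
$$
which has degree $2n+1$.

**Theorem 1.1.** *Every $\nabla_{\boldsymbol\lambda}$ is flat and regular.*

Let $\pi\colon\mathbb P^n\dashrightarrow\mathbb P^n$ be the Galois map of degree two given on $\mathbb C^n$ by
$$
(u_0,u_1,z)\longmapsto(x,y,z)=\big((u_0-1)(u_1-1),\,u_0u_1,\,z\big).
$$

**Theorem 1.2.** *For every $\boldsymbol\lambda$ there is a closed rational $1$-form $\omega$ such that $\pi^*\nabla_{\boldsymbol\lambda}$ is projectively birationally equivalent to $d+\omega\sigma$. That is, the two agree up to a rational gauge transformation and a scalar $1$-form.*

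Let $\boldsymbol D_\infty=\{\Delta(c),\ \Delta(c)J\mid c\in\mathbb C^*\}$ be the infinite dihedral group. Fix a base point $*\notin D_n$ and a value of $\sqrt f$ there. For a loop $\gamma$ in $\mathbb P^n\setminus D_n\subset\mathbb C^n$, let $\varepsilon(\gamma)\in\{0,1\}$ be the parity of the winding number of $f$ along $\gamma$.

**Theorem 1.3.** *For every $\boldsymbol\lambda$, the monodromy of $\nabla_{\boldsymbol\lambda}$ is conjugate to the representation $\rho_{\boldsymbol\lambda}\colon\pi_1(\mathbb P^n\setminus D_n,*)\to\boldsymbol D_\infty$ given by*
$$
\rho_{\boldsymbol\lambda}(\gamma)=\Delta(m(\gamma))\,J^{\varepsilon(\gamma)},\qquad
m(\gamma)=\exp\int_\gamma\Big(\frac{\eta}{\sqrt f}-\frac{dy}{2y}-\frac{df}{4f}\Big),
$$
*where $\sqrt f$ is continued along $\gamma$. It becomes abelian on the double cover defined by $\varepsilon$.*

### 1.3. Algebraic Garnier solution

Put $N=2n-2$, $t_{2n-1}=0$ and $t_{2n}=1$. Define $\theta_1,\dots,\theta_{2n},\theta_\infty$ by Table 1, and put $\Theta=\sum_{k=1}^{2n}\theta_k$.

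**Table 1.** Exponents and monodromy, with $a_j=\exp(-\pi\sqrt{-1}\lambda_j)$.

| Pole | Component of $D_n$ | $\theta$ | Monodromy |
|---|---|---|---|
| $t_{2n-1}=0$ | $x=0$ | $\lambda_1$ | $\Delta(a_1^{-1})$ |
| $t_{2n}=1$ | $y=0$ | $\lambda_0-1$ | $\Delta(-a_0)$ |
| $t_1$ | $\mathcal Q_0$ | $1/2$ | $J$ |
| $t_2$ | $\mathcal Q_0$ | $1/2$ | $\Delta(a_0^2)J$ |
| $t_{2i+1}$ | $\mathcal Q_i$ | $\lambda_{i+1}$ | $\Delta(a_{i+1})$ |
| $t_{2i+2}$ | $\mathcal Q_i$ | $\lambda_{i+1}$ | $\Delta(a_{i+1}^{-1})$ |
| $\infty$ | $t=0$ | $\lambda_0+\lambda_1$ | $\Delta(a_0a_1)$ |

The *Garnier system* $\mathcal G_N$ consists of the equations
$$
\frac{\partial\nu_j}{\partial t_k}=\frac{\partial K_k}{\partial\rho_j},\qquad
\frac{\partial\rho_j}{\partial t_k}=-\frac{\partial K_k}{\partial\nu_j}\qquad(1\le j,k\le N),
$$
where
$$
K_k=-\frac{\Lambda(t_k)}{\Pi'(t_k)}\sum_{j=1}^N\frac{\Pi(\nu_j)}{(\nu_j-t_k)\Lambda'(\nu_j)}
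\Big\{\rho_j^2-\sum_{m=1}^{2n}\frac{\theta_m-\delta_{km}}{\nu_j-t_m}\rho_j+\frac{\kappa}{\nu_j(\nu_j-1)}\Big\}
$$
and
$$
\Lambda(\xi)=\prod_{j=1}^N(\xi-\nu_j),\qquad \Pi(\xi)=\prod_{m=1}^{2n}(\xi-t_m),\qquad
\kappa=\frac{(\Theta-1)^2-(\theta_\infty+1)^2}4.
$$
A solution is *algebraic* if its graph lies in an algebraic variety of dimension $N$.

Let $T\subset\mathbb A^N$ be the dense Zariski open set of those lines
$$
y=ax+bt,\qquad z_i=c_ix+d_it
$$
which meet $D_n$ in $2n+1$ distinct points. We pull back $\nabla_{\boldsymbol\lambda}$ by $\mathbb P^1\times T\to\mathbb P^n$ and consider the relative connection over $T$.

**Theorem 1.4.**

(i) *After a finite étale base change $\tilde T\to T$, a relative Möbius transformation and an automorphism of the trivial bundle, the relative connection is*
$$
d+\sum_{k=1}^{2n}\tilde H_k\frac{d\xi}{\xi-t_k},\tag{1.1}
$$
*where $\tilde H_k$ has eigenvalues $\pm\theta_k/2$ and $-\sum_k\tilde H_k=\frac12\theta_\infty\sigma$.*

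(ii) *This family is isomonodromic. On suitable simple positive loops around the poles, which generate the fundamental group and satisfy $\gamma_0\gamma_1\gamma_{t_1}\cdots\gamma_{t_N}\gamma_\infty=1$, its monodromy is conjugate to that of Table 1.*

(iii) *If none of $\lambda_0,\dots,\lambda_{n-1},\lambda_0+\lambda_1$ is an integer, then the equations*
$$
\sum_{k=1}^{2n}\frac{(\tilde H_k)_{12}}{\nu_j-t_k}=0,\qquad
\rho_j=\sum_{k=1}^{2n}\frac{\theta_k/2-(\tilde H_k)_{11}}{\nu_j-t_k}\tag{1.2}
$$
*define an algebraic solution of $\mathcal G_N$.*

**Remark 1.5.** In [Ko], Theorems 1.3 and 1.4 are proved for generic $\boldsymbol\lambda$. Here only (iii) carries a restriction. We have also corrected three points in the arXiv version of [Ko].

1. The map $\pi$ is the one used there, but it is a morphism only on $\mathbb C^n$ and is rational on $\mathbb P^n$.
2. The monodromy table there has $a_1$ and $a_1^{-1}$ interchanged. As printed, it gives the trace $2\cos\pi(\lambda_0-\lambda_1)$ at $\infty$, whereas the exponent $\theta_\infty$ forces $2\cos\pi(\lambda_0+\lambda_1)$.
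3. In $\kappa$, the term $(\theta_\infty+1)^2$ of [Ma] is misprinted there as $\theta_\infty^2+1$. Also, $(\tilde H_k)_{11}$ enters (1.2) with a minus sign, because horizontal sections of $d+A$ satisfy $dY=-AY$.

The case $n=2$ is due to Girand [Gi]. The double cover, the form $\omega$ and the gauge matrix $G$ below all come from [Gi] and [Ko]; in Komyo's notation, $G=-M_1M_2$. Both authors determine the monodromy from relations in the fundamental group of a plane curve complement, and the exponents from a list of residue matrices. Our simplification is to integrate their gauge equivalence and to use the resulting matrix $\Psi$ for both purposes.

On $\mathbb P^1$, the use of an explicit fundamental matrix built on a branched cover is a known method; see Korotkin [Kor]. The normalization at infinity in §4.4 is Schlesinger's classical argument. Our proofs quote two results, both also used in [Ko]: Deligne's criterion for regularity, and the passage from the Schlesinger system to the Garnier system. Lemmas 4.1 and 4.3 supply two nondegeneracy statements which [Ko] uses without proof.

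In Section 2 we construct $\Psi$ and prove Theorems 1.1 and 1.2. In Section 3 we continue $\Psi$ along loops and prove Theorem 1.3. In Section 4 we restrict $\Psi$ to the family of lines and prove Theorem 1.4.

## 2. Construction of a fundamental matrix

In this section we first integrate $\eta/\sqrt f$. We then define $\Psi$ and describe it near $D_n$.

### 2.1. A closed 1-form

Put $\ell_0=y-x+t$, $\ell_1=y-x-t$, $\ell_{i+1}=z_i$ and $q_j=\ell_j^2-f$. Then
$$
q_0=4yt,\qquad q_1=4xt,\qquad q_{i+1}=z_i^2-f,\tag{2.1}
$$
so $D_n$ is the zero set of $fq_0\cdots q_{n-1}$. Let $s=\sqrt f$, regarded as homogeneous of degree one. Define
$$
h_j=\frac{\ell_j+s}{\ell_j-s},\qquad h=\prod_{j=0}^{n-1}h_j^{\lambda_j/2},\qquad\omega=d\log h .
$$
Away from $D_n$, the branches of $h_j$ and $h$ are holomorphic and have no zeros. In the chart $t=1$, the relation $2s\,ds=2\ell_j\,d\ell_j-dq_j$ gives
$$
\frac s2\,d\log h_j=\frac{\ell_j\,s\,ds-f\,d\ell_j}{q_j}=d\ell_j-\frac{\ell_j}2\frac{dq_j}{q_j}.
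$$
For $j=0$ and $j=1$ the right side equals, respectively,
$$
-dx+\frac{dy}2+\frac{x-1}2\frac{dy}y,\qquad dy-\frac{dx}2-\frac{y-1}2\frac{dx}x .
$$
These are the coefficients of $\lambda_0$ and $\lambda_1$ in $\alpha_0$. For $j=i+1$ it is the coefficient of $\lambda_{i+1}$ in $\alpha_0^i$. Hence
$$
\omega=\eta/s.\tag{2.2}
$$

### 2.2. The matrix $\Psi$

Define
$$
\Psi=(ys)^{-1/2}\,\Delta(h)\,G,\qquad G=\begin{pmatrix}y&x-t+s\\ y&x-t-s\end{pmatrix}.\tag{2.3}
$$
This expression is homogeneous of degree zero, so it is valid in every affine chart. A *branch* of $\Psi$ is any choice of the roots and powers; we also allow a nonzero constant factor in $h$.

**Proposition 2.1.** *Every branch satisfies $\det\Psi=-2$ and $d\Psi=\Psi A_{\boldsymbol\lambda}$.*

*Proof.* The first equality follows from $\det G=-2ys$. Set $t=1$, and let $r=(y,\,v+s)$ be the first row of $G$. Since $df/f=2\,ds/s$, we have
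$$
\begin{aligned}
rA^1&=(ys,\ f+vs)=s\,r,\\
rA^0&=\Big(\frac{dy}2-\frac y2\frac{ds}s,\ \ dx+\frac{s-v}2\frac{ds}s-\frac{v+s}2\frac{dy}y\Big)=dr-\tfrac12\,d\log(ys)\,r .
\end{aligned}
$$
The same identities hold for the second row with $-s$ in place of $s$. By (2.2),
$$
GA_{\boldsymbol\lambda}=dG+\big(\omega\sigma-\tfrac12\,d\log(ys)\,I\big)G.\tag{2.4}
$$
Multiplying on the left by $(ys)^{-1/2}\Delta(h)$ gives $\Psi A_{\boldsymbol\lambda}=d\Psi$. ∎

*Proof of Theorems 1.1 and 1.2.* Flatness follows from $A_{\boldsymbol\lambda}=\Psi^{-1}d\Psi$.

By [De, Chap. II, Théorème 4.1], a flat connection is regular if its pull-back is regular on every holomorphic disc which meets the divisor only at the centre. On such a disc, $x$, $y$, $s$ and the $h_j$ are nonzero convergent Puiseux series. Since $\det\Psi$ is constant, (2.3) shows that $\Psi^{-1}$ has moderate growth in sectors.

Finally, $\pi^*\ell_0=u_0+u_1$, so $\pi^*f=\pi^*(\ell_0^2-4y)=(u_0-u_1)^2$. Thus $s$, $G$ and the closed form $\omega$ become rational after pull-back. Equation (2.4) is the required equivalence. ∎

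### 2.3. Behavior along the polar divisor

Let $p$ be a smooth point of $D_n$ and $w$ a local equation of $D_n$ at $p$. Let $\theta$ be the number which Table 1 attaches to the component through $p$.

If $p\notin\mathcal Q_0$, then $q_j(p)=0$ for some $j$, so $s=\pm\ell_j\neq0$ at $p$. We call a branch of $s$ *positive at $p$* if $s=-\ell_j$ there, and *negative* otherwise. The index $j$ is unique except on $t=0$. There $\ell_0=\ell_1$, so both choices give the same notion.

**Proposition 2.2.** *Near $p$, every branch has the form*
$$
\Psi=C\,\Delta(w^{\theta/2})\,V,
$$
*with $C$ constant and $V$ holomorphic and invertible. If $p\notin\mathcal Q_0$, one can take $C=I$ when $s$ is positive at $p$, and $C=J$ when $s$ is negative. In all cases*
$$
A_{\boldsymbol\lambda}=\frac\theta2\,V^{-1}\sigma V\,\frac{dw}w+V^{-1}dV.\tag{2.5}
$$

*Proof.* Since $\det\Psi=-2$, a holomorphic $V$ is automatically invertible. Equation (2.5) then follows from Proposition 2.1.

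Suppose that $p\notin\mathcal Q_0$. Changing the sign of $s$ exchanges the rows of $\Psi$ up to constant factors, so we may assume $s$ positive. If $q_j(p)\ne0$, then $h_j$ is a unit. If $q_j(p)=0$, then $h_j=q_j/(\ell_j-s)^2$ is $w$ times a unit. By (2.1) and (2.3), this proves the claim when $y(p)\neq0$.

When $y(p)=0$, the positive branch equals $x-t$ along $y=0$, so the second row of $G$ is divisible by $y$. The rows of $\Psi$ are then holomorphic rows multiplied by $y^{(\lambda_0-1)/2}$ and $y^{(1-\lambda_0)/2}$, as required.

Now suppose that $p\in\mathcal Q_0$. Then $y$ and all the $\ell_j$ are units at $p$. Two branches of $\Psi$ differ by a constant left factor, so we may take
$$
\log h=\sum_j\lambda_j\operatorname{artanh}(s/\ell_j),
$$
which is an odd power series in $s$. The first row of $\Delta(h)G$ is then a convergent power series in $s$ with holomorphic coefficients, and the second row is the same series at $-s$. Since $s^2=f$, these rows are $R_0\pm sR_1$ with $R_0,R_1$ holomorphic at $p$. Therefore
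$$
\Psi=\begin{pmatrix}1&1\\-1&1\end{pmatrix}\Delta(f^{1/4})\cdot y^{-1/2}\begin{pmatrix}R_1\\R_0\end{pmatrix}.
$$
This has the required form with $\theta=1/2$. ∎

## 3. Monodromy representation

In this section we continue $\Psi$ first along an arbitrary loop, and then along the generating loops of a line.

### 3.1. Monodromy along an arbitrary loop

*Proof of Theorem 1.3.* Normalize $h(*)=1$. The rows of $\Psi$ are $\varphi_\pm\cdot(y,\,v\pm s)$, where
$$
d\log\varphi_\pm=\pm\frac\eta s-\frac{dy}{2y}-\frac{df}{4f},\qquad\varphi_+(*)=\varphi_-(*).
$$
Continuation along $\gamma$ multiplies $s$ by $(-1)^{\varepsilon(\gamma)}$. So each row becomes a constant multiple of itself if $\varepsilon(\gamma)=0$, and of the other row if $\varepsilon(\gamma)=1$.

Evaluation at $*$ shows that the constant for the first row is $m(\gamma)$. The monodromy matrix has determinant one because $\det\Psi$ is constant. Hence it equals $\Delta(m(\gamma))J^{\varepsilon(\gamma)}$. In particular, the image of $\ker\varepsilon$ is diagonal. ∎

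### 3.2. Monodromy on a line

Let $L$ be a line in $T$. It meets $D_n$ in $\deg D_n$ distinct points, so it meets $D_n$ transversally at smooth points. We name these points as in Table 1 and take the base point on $L$.

**Proposition 3.1.** *There are generators of $\pi_1(L\setminus D_n)$ as in Theorem 1.4(ii) on which a conjugate of $\rho_{\boldsymbol\lambda}$ takes the values in Table 1.*

*Proof.* On $L$, the function $s/t$ is branched exactly at $t_1$ and $t_2$. Join these two points by a simple arc avoiding the base point and the other poles. Then $s/t$ has a single-valued branch off the arc.

Pushing the arc across one of the other poles, along a thin strip which avoids the remaining marked points, changes the sign of the branch at that pole only. We may therefore arrange that $s$ is positive at $0$ and the $t_{2i+2}$, and negative at $1$, $\infty$ and the $t_{2i+1}$.

The complement of the arc is a disc. So we can join the base point to $0,1,t_1,\dots,t_N,\infty$, in this cyclic order, by disjoint simple paths which meet the arc only at their end points $t_1,t_2$. These paths define generators with $\gamma_0\gamma_1\gamma_{t_1}\cdots\gamma_{t_N}\gamma_\infty=1$.

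By Proposition 2.2, the matrix at a pole other than $t_1,t_2$ is $\Delta(e^{\pm\pi\sqrt{-1}\theta})$, where $\pm$ is the sign of $s$ at that pole. This gives all the diagonal matrices of Table 1.

By Theorem 1.3, the matrix of $\gamma_{t_1}$ is antidiagonal. A diagonal conjugation turns it into $J$ and fixes the diagonal matrices. The matrix $M$ of $\gamma_{t_2}$ then satisfies
$$
\Delta(-a_0/a_1)\,J\,M\,\Delta(a_0a_1)=I,
$$
which gives $M=\Delta(a_0^2)J$. ∎

**Remark 3.2.** For generic $L$, the map $\pi_1(L\setminus D_n)\to\pi_1(\mathbb P^n\setminus D_n)$ is surjective by Zariski's theorem [HL]. So Table 1 also gives $\rho_{\boldsymbol\lambda}$ on a set of generators. We do not use this below.

## 4. Algebraic Garnier solution

In §4.1 and §4.2 we bring the relative connection into the form (1.1). In §4.3 we recall how the Garnier system arises from the Schlesinger system, and in §4.4 we prove Theorem 1.4.

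### 4.1. Singular points

On $T$ we have $a\ne0,1$ and $b\neq0$, since otherwise the line would pass through a singular point of $D_n$. Put $b'=-b/a$ and use the coordinate $\xi$ given by
$$
x=b'\xi,\qquad y=b(1-\xi),\qquad t=1.
$$
The hyperplanes $x=0$, $y=0$, $t=0$ meet the line at $\xi=0,1,\infty$. Let $\tilde T\to T$ be the finite étale cover obtained by ordering the two intersection points with each quadric. Then $t_1,\dots,t_N$ are regular functions on $\tilde T$.

**Lemma 4.1.** *The map $(t_1,\dots,t_N)\colon\tilde T\to\mathbb C^N$ has finite fibres. Hence it is étale on a dense open subset.*

*Proof.* The restriction $F(\xi)$ of $f$ to the line has leading coefficient $(b+b')^2$, and $F(0)=(1-b)^2$, $F(1)=(1-b')^2$. Thus
$$
t_1t_2=\Big(\frac{1-b}{b+b'}\Big)^2,\qquad(1-t_1)(1-t_2)=\Big(\frac{1-b'}{b+b'}\Big)^2 .
$$
So $t_1,t_2$ determine the two fractions up to sign. Their sum is $2/(b+b')-1$, so the fractions determine $b+b'$, and then $b$ and $b'$.

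Given $F$, the equations $z_i(t_k)^2=F(t_k)$ for $k=2i+1,2i+2$ leave at most four choices for the affine function $z_i(\xi)$. The last assertion holds because $\tilde T$ is smooth of pure dimension $N$. ∎

### 4.2. Residue matrices

By transversality, Proposition 2.2 pulls back to $\mathbb P^1\times\tilde T$ with $w=\xi-t_k$ or $w=1/\xi$. By (2.5), the relative connection has at most simple poles, including at $\infty$. It is therefore of the form $d+\sum_kH_k\,d\xi/(\xi-t_k)$, where $H_k$ is regular on $\tilde T$ and has eigenvalues $\pm\theta_k/2$.

At $\xi=\infty$ take the positive branch of $s$, so that
$$
\Psi=\Delta(\xi^{-\theta_\infty/2})\,V.\tag{4.1}
$$
Let $V_\infty$ and $G_\infty$ be the values of $V$ and $G$ at $\xi=\infty$, in the chart $x=1$. There $(x,y,t,s)=(1,a,0,1-a)$, so
$$
G_\infty=\begin{pmatrix}a&2-a\\a&a\end{pmatrix},\qquad
G_\infty P=2(a-1)\begin{pmatrix}-1&0\\0&a\end{pmatrix}\quad\text{for}\quad P=\begin{pmatrix}-1&a-2\\1&a\end{pmatrix}.
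$$
By (2.3) and (4.1), $VG^{-1}$ is diagonal. Hence $V_\infty P$ is diagonal and invertible.

Put $\tilde H_k=P^{-1}H_kP$. By (2.5), the residue at infinity is $\frac12\theta_\infty V_\infty^{-1}\sigma V_\infty$. Therefore
$$
-\sum_k\tilde H_k=\tfrac12\theta_\infty\,(V_\infty P)^{-1}\sigma\,(V_\infty P)=\tfrac12\theta_\infty\sigma.\tag{4.2}
$$

### 4.3. Garnier system

Let $B_1,\dots,B_{2n}$ be traceless matrices, holomorphic in $(t_1,\dots,t_N)$ on a connected open set where $t_1,\dots,t_{2n}$ are distinct. Assume that $B_k$ has eigenvalues $\pm\theta_k/2$, that $\sum_kB_k=\frac12\theta_\infty\sigma$, and that none of $\theta_1,\dots,\theta_{2n},\theta_\infty$ is an integer.

Put $B=\sum_kB_k/(\xi-t_k)$. Denote the first rows of $B_k$ and $B$ by $(e_k,g_k)$ and $(e,g)$. The *Schlesinger system* is the integrability condition of
$$
dY=\sum_{k=1}^{2n}B_k\,d\log(\xi-t_k)\,Y,\tag{4.3}
$$
namely
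$$
\frac{\partial B}{\partial t_k}=\frac{B_k}{(\xi-t_k)^2}+\frac{[B,B_k]}{\xi-t_k}\qquad(1\le k\le N).\tag{4.4}
$$

**Theorem 4.2** ([IKSY, Chap. 3, §6]; see also [Ma, §2.3]). *Assume (4.4). Assume also that the polynomial $\Pi g$ has $N$ distinct roots $\nu_1,\dots,\nu_N$, none equal to any $t_k$. Then the functions $\nu_j$ and*
$$
\rho_j=\sum_{k=1}^{2n}\frac{e_k+\theta_k/2}{\nu_j-t_k}
$$
*solve $\mathcal G_N$.*

Conventions for $\theta_\infty$ vary between sources. The constant $\kappa$ is the product of the exponents at infinity of the scalar equation for $Y_1\prod_k(\xi-t_k)^{\theta_k/2}$, where $Y_1$ is the first component of a solution of (4.3). With our normalization these exponents are $-(\Theta+\theta_\infty)/2$ and $1-(\Theta-\theta_\infty)/2$. Their product is the $\kappa$ of §1.3.

The next lemma checks the assumption on the roots. Statements of this kind are known (compare [Co, §4.4]), and we include a direct proof.

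**Lemma 4.3.** *If (4.4) holds and $g\not\equiv0$, then for generic $(t_1,\dots,t_N)$ the polynomial $\Pi g$ has degree $N$ and simple roots, none equal to any $t_k$.*

*Proof.* The $(1,2)$ entry of (4.4) is
$$
\frac{\partial g}{\partial t_k}=\frac{g_k}{(\xi-t_k)^2}+\frac{2(e\,g_k-e_k\,g)}{\xi-t_k}\qquad(1\le k\le N).\tag{4.5}
$$

Suppose that some $g_m$ vanishes identically. Then $e_m=\pm\theta_m/2\ne0$, and the residues of (4.5) at $\xi=t_m$ give $g_k\equiv0$ for all $k\le N$. Thus $e_1\neq0$, and $g=g_{2n}/(\xi(\xi-1))$ because $\sum_kg_k=0$. The residue at $\xi=t_1$ of (4.5) with $k=1$ now gives $g\equiv0$, a contradiction. So generically no $t_m$ is a root of $\Pi g$.

At infinity, $g=g_\infty\xi^{-2}+O(\xi^{-3})$ for some function $g_\infty$, and $e=\frac12\theta_\infty\xi^{-1}+O(\xi^{-2})$. By (4.5),
$$
\partial g_\infty/\partial t_1=(1+\theta_\infty)\,g_1\not\equiv0 .
$$
So generically $\Pi g$ has degree $N$.

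Finally, suppose that the discriminant of $\Pi g$ vanishes identically. Then on some open set where all $g_m$ are nonzero there is a holomorphic multiple root $\nu$. Differentiating $g(\nu)=0$ gives $(\partial g/\partial t_k)(\nu)=0$. By (4.5), $1/(\nu-t_k)=-2e(\nu)$ for both $k=1$ and $k=2$. This contradicts $t_1\ne t_2$. ∎

### 4.4. Algebraic solution

*Proof of Theorem 1.4.* Assertion (i) was proved in §4.1 and §4.2.

The family (1.1) is obtained by restricting a flat connection on $\mathbb P^1\times\tilde T$ to the fibres, and the poles lie on disjoint sections. Hence the family is isomonodromic, and Proposition 3.1 gives (ii).

We now prove (iii). By Lemma 4.1 there is a small ball $W\subset\tilde T$ on which $t_1,\dots,t_N$ are coordinates. Put $Y=V_\infty\Psi^{-1}$ and $B_k=-V_\infty H_kV_\infty^{-1}$. Then
$$
dY\,Y^{-1}=dV_\infty\,V_\infty^{-1}-V_\infty A_{\boldsymbol\lambda}V_\infty^{-1}.
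$$
By (2.5), the difference
$$
dY\,Y^{-1}-\sum_kB_k\,d\log(\xi-t_k)
$$
is holomorphic on $\mathbb C\times W$. By (4.1), $Y=(I+O(1/\xi))\,\Delta(\xi^{\theta_\infty/2})$, where the first factor is holomorphic near $\{\infty\}\times W$. So the coefficients of $d\xi,dt_1,\dots,dt_N$ in the difference tend to zero as $\xi\to\infty$, and they vanish by Liouville's theorem. Thus $Y$ solves (4.3), and (4.4) holds.

The matrices $B_k$ are the conjugates of the $-\tilde H_k$ by the diagonal matrix $V_\infty P$. By (4.2) and the hypothesis on $\boldsymbol\lambda$, they satisfy the standing assumptions of §4.3.

The monodromy is irreducible, since $a_1^2\ne1$ and therefore $\Delta(a_1^{-1})$ and $J$ have no common eigenvector. Hence $B$ is not triangular, and $g\not\equiv0$. Lemma 4.3 and Theorem 4.2 now give a solution of $\mathcal G_N$. Diagonal conjugation changes neither the zeros of $g$ nor the $e_k$, so this solution is (1.2).

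The $t_k$ and the entries of the $\tilde H_k$ are regular functions on $\tilde T$. By Lemma 4.1, the $\nu_j$ and $\rho_j$ are therefore algebraic over $\mathbb C(t_1,\dots,t_N)$. So the Zariski closure of the graph has dimension $N$. ∎
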